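\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{notation}[thm]{Notations}

\begin{document}

\title{Overdetermined equations on quaternionic-K\"{a}hler manifolds of negative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract:} We study natural linear differential equations of finite type on a complete quaternionic-K\"{a}hler manifold of dimension $4n\geq 8$ and negative scalar curvature. They include the conformal-Killing equations for tensors of every symmetry type, and the equations for first integrals of the geodesic flow which are polynomial in the velocities. When the volume is finite, we prove that every global solution is parallel, and that one non-parallel solution on an arbitrarily small open set forces the manifold to be locally symmetric. For arbitrary volume, we find the sharp exponential lower bound for the growth of non-parallel solutions. No bound on the sectional curvature is assumed.

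\section{Introduction}

Let $(M,g)$ be a Riemannian manifold and $V$ a bundle associated to an irreducible representation of the special orthogonal group or of the spin group. The summand of $T^{*}M\otimes V$ whose highest weight is the sum of the highest weights of the two factors is called their Cartan product. A section $s$ of $V$ is conformal-Killing if
\begin{equation}\label{ck}
(\nabla s)^{\mathrm{Cartan}}=0 .
\end{equation}
According to the choice of $V$, one obtains conformal vector fields, conformal-Killing forms \cite{sem}, twistor spinors or conformal-Killing tensors. A related equation, $\mathrm{Sym}(\nabla s)=0$ for a symmetric tensor $s$, defines the Killing tensors, which are the first integrals of the geodesic flow polynomial in the velocities. All these equations have finite type: their solutions prolong to parallel sections of a connection \cite{bceg}.

On quaternionic-K\"{a}hler manifolds such equations have been treated one at a time. In the compact case, Moroianu and Semmelmann \cite{ms} showed that Killing forms of degree at least two are parallel, and David and Pontecorvo \cite{dp} showed that only $\mathbb{H}P^{n}$ has non-parallel conformal-Killing $2$-forms. David \cite{david} computed the prolongation for $2$-forms in $S^{2}H\oplus S^{2}E$. She deduced that, for non-zero scalar curvature, a non-parallel solution forces the holonomy group to be $\mathrm{Sp}(n)\mathrm{Sp}(1)$. For related results on compact symmetric spaces see \cite{mn,ms2}. The vanishing theorems for symmetric tensors in \cite{ds,hms} assume compactness and non-positive sectional curvature, and the latter does not follow from negative scalar curvature.

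The main question behind this work is whether a compact quaternionic-K\"{a}hler manifold of non-zero scalar curvature must be locally symmetric. For positive scalar curvature this is the LeBrun--Salamon conjecture \cite{ls}, of which proofs have recently been given in the preprints \cite{openai,hlw}. For negative scalar curvature there are infinite-dimensional families of complete metrics \cite{lebrun}, but all known examples of finite volume are locally symmetric. We do not decide whether other examples exist. We prove that any other example would have no non-parallel solution of any of the above equations, even locally. Section \ref{basic} fixes the notations and defines the class of equations which we consider.

Section \ref{main} contains our main result (Theorem \ref{mainthm}). On a complete quaternionic-K\"{a}hler manifold of negative scalar curvature and finite volume, every global solution of a natural equation of finite type is parallel, and a non-parallel local solution exists only if the manifold is locally symmetric. The proof does not compute the prolongation. It keeps only the components of the derivatives of a solution which have the largest weight under $\mathrm{Sp}(1)$, and these components are not affected by the curvature.

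In Section \ref{applications} we apply the theorem to the geodesic flow, to the conformal-Killing equations, to the twistor space and to the curvature tensor. In Section \ref{growth} we drop the assumption on the volume and prove a sharp lower bound for the growth of solutions (Theorem \ref{growththm}).

Several ingredients come from earlier work. The Penrose operators are due to Salamon \cite{sal}, and the trace of identity (\ref{weitz}) is a known Weitzenb\"{o}ck formula \cite{sw,homma}. Proposition \ref{kato} uses a refined Kato inequality, in the sense of \cite{cgh}, on each quaternionic line. Proposition \ref{superrigid} is Corlette's Bochner argument \cite{cor}. Proposition \ref{circles} combines the comparison theorem of \cite{klz} with the idea of Liu's three-circle theorem \cite{liu}. The principle that local isometries of a closed manifold tend to come from locally symmetric spaces is developed, for aspherical manifolds, in \cite{fw}.

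\section{Quaternionic-K\"{a}hler manifolds}\label{basic}

\subsection{Basic definitions}

Throughout, $(M,g)$ is a connected Riemannian manifold of dimension $4n\geq 8$, with holonomy contained in $\mathrm{Sp}(n)\mathrm{Sp}(1)$ and with negative scalar curvature. We refer to \cite[Chapter 14]{besse} and \cite{sal} for the facts recalled here. The metric is Einstein and locally irreducible. We rescale it so that
$$
\mathrm{Ric}=-4(n+2)g .
$$
With this normalization, the quaternionic hyperbolic space $\mathbb{H}H^{n}$ has sectional curvature in $[-4,-1]$.

Let $Q\subset\mathrm{End}(TM)$ be the quaternionic bundle and $\{J_{1},J_{2},J_{3}\}$ a local admissible basis of $Q$. Put $\omega_{i}=g(J_{i}\cdot,\cdot)$ and $J_{0}=\mathrm{Id}$. The curvature $R_{X,Y}=[\nabla_{X},\nabla_{Y}]-\nabla_{[X,Y]}$ has the form
\begin{equation}\label{curv}
R_{X,Y}=R^{E}_{X,Y}+2\sum_{i=1}^{3}\omega_{i}(X,Y)J_{i},
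\end{equation}
where $R^{E}$ takes values in $\mathfrak{sp}(n)$ and $R^{E}_{J_{i}X,J_{i}Y}=R^{E}_{X,Y}$. In particular, the tensor $R$ is invariant under $\mathrm{Sp}(1)$.

A unit vector $X$ generates a quaternionic line $\ell$, with orthonormal basis $X_{a}=J_{a}X$, $0\leq a\leq 3$. We have
\begin{equation}\label{lines}
\sum_{i=1}^{3}g(R_{X_{i},X}X,X_{i})=-12,\qquad \sum_{a=0}^{3}R_{X_{a},J_{i}X_{a}}=8J_{i}.
\end{equation}
The first relation is standard. The second follows from (\ref{curv}), because $R^{E}_{X_{2},X_{3}}=-R^{E}_{X,X_{1}}$, and cyclically.

\subsection{Weights and the Penrose operator}

We write $T_{\mathbb{C}}M=E\otimes H$, where the locally defined bundles $E$ and $H$ correspond to the standard representations of $\mathrm{Sp}(n)$ and $\mathrm{Sp}(1)$. A \emph{natural bundle} is a Hermitian bundle associated to a finite-dimensional unitary representation of $\mathrm{Sp}(n)\mathrm{Sp}(1)$. If $E$ and $H$ exist globally, we also allow representations of $\mathrm{Sp}(n)\times\mathrm{Sp}(1)$. Real tensor bundles are complexified.

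Each $J_{i}$ acts on a natural bundle $V$ by a skew-Hermitian endomorphism $\rho_{i}$. There is a parallel decomposition $V=\bigoplus_{m\geq 0}V_{m}$, where $V_{m}$ is the isotypic component of $S^{m}H$, and
\begin{equation}\label{casimir}
\rho_{1}^{2}+\rho_{2}^{2}+\rho_{3}^{2}=-m(m+2)\quad\text{on }V_{m}.
\end{equation}
We call $V_{m}$ the component of \emph{weight} $m$. A section has weight at most $j$ if its components of larger weight vanish. We shall use the following rules. Bundle maps induced by equivariant linear maps preserve the weight components. A tensor product of sections of weights at most $j$ and $l$ has weight at most $j+l$. The covariant derivative raises the weight by at most one. Finally, $R$ has weight zero.

Suppose that $V=V_{m}$. Then $T^{*}M\otimes V$ has only the weights $m+1$ and $m-1$, and accordingly we write
$$
\nabla s=D^{+}s+D^{-}s .
$$
We call $D^{+}$ the \emph{Penrose operator} of $V$. For $m=0$ it equals $\nabla$. Define a parallel endomorphism $B$ of $T^{*}M\otimes V$ by
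$$
(B\alpha)(X)=\sum_{i=1}^{3}\rho_{i}\,\alpha(J_{i}X).
$$
The action of $J_{i}$ on $\alpha$ is $\rho_{i}\alpha-\alpha\circ J_{i}$, so the sum of the squares of these actions is $-m(m+2)-3-2B$. Comparing with (\ref{casimir}), we get
\begin{equation}\label{B}
B\nabla s=m\,D^{+}s-(m+2)\,D^{-}s .
\end{equation}
The tensor $\sum_{a}X_{a}\otimes J_{i}X_{a}$ is skew-symmetric. Hence (\ref{lines}) and (\ref{casimir}) give, for every section $s$ of $V_{m}$ and every quaternionic line,
\begin{equation}\label{weitz}
\sum_{a=0}^{3}\bigl(\nabla_{X_{a}}(B\nabla s)\bigr)(X_{a})
=\frac{1}{2}\sum_{i,a}\rho_{i}R_{X_{a},J_{i}X_{a}}s=-4m(m+2)s .
\end{equation}

\subsection{Natural operators of finite type}

Let $V$ and $V'$ be natural bundles and $q\geq 1$. We call $\mathcal{P}:\Gamma(V)\rightarrow\Gamma(V')$ a \emph{natural operator} of order $q$ if
\begin{equation}\label{P}
\mathcal{P}s=\sigma(\mathrm{Sym}\,\nabla^{q}s)+\sum_{l=0}^{q-1}A_{l}(\nabla^{l}s).
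\end{equation}
Here $\sigma:S^{q}T^{*}M\otimes V\rightarrow V'$ is induced by an equivariant linear map, and each $A_{l}$ is a smooth bundle map which, as a section of a natural bundle, has weight at most $q-l-1$. For instance, $A_{l}$ may be any equivariant polynomial in $R$. Its monomials may also contain covariant derivatives of $R$, of total order less than $q-l$.

The operator has \emph{finite type} if $\sigma(\xi^{q}\otimes v)\neq 0$ for all non-zero complex covectors $\xi$ and all non-zero $v\in V$. For $k\geq q$, let $\sigma_{k}$ be the restriction of $\mathrm{Id}\otimes\sigma$ to $S^{k}T^{*}M\otimes V$. If $\mathcal{P}$ has finite type, then
\begin{equation}\label{finite}
\sigma_{k}\text{ is injective for all large }k
\end{equation}
(see \cite{spencer}). Indeed, the cokernels of the transposes of the $\sigma_{k}$ form a finitely generated graded module over the polynomials in $\xi$. This module is supported at $\xi=0$, so it is finite-dimensional by the Nullstellensatz.

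The Killing tensor equation has finite type, since a product of non-zero polynomials is non-zero. So has (\ref{ck}): by the Borel--Weil theorem, the Cartan product is the multiplication of holomorphic sections of line bundles on a connected flag manifold. So has $D^{+}$: writing $\xi=\sum e_{\alpha}\otimes h_{\alpha}$ in a basis $\{e_{\alpha}\}$ of $E$, its symbol is $v\mapsto\sum e_{\alpha}\otimes h_{\alpha}v$, where $h_{\alpha}v$ is the symmetric product in the $H$ variable.

\begin{notation}{\rm
For a function $f$ and a quaternionic line $\ell$, we put
$$
\Delta_{\ell}f=\sum_{a=0}^{3}\nabla^{2}f(X_{a},X_{a}),\qquad |df|_{\ell}^{2}=\sum_{a=0}^{3}(X_{a}f)^{2},
$$
and we define $|\nabla s|^{2}_{\ell}$ in the same way. Summing over $n$ orthogonal lines gives $\Delta f=\mathrm{Trace}\,\nabla^{2}f$ and $|df|^{2}$. The letter $r$ denotes the distance from a point $p$. When $M$ is complete, we use the compactly supported functions $\chi_{L}=\min\{1,\max\{2-r/L,0\}\}$. They satisfy $|d\chi_{L}|\leq 1/L$ and increase to $1$ as $L\rightarrow\infty$.}
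\end{notation}

\section{Our main result}\label{main}

\begin{thm}\label{mainthm}
Let $(M,g)$ be a complete quaternionic-K\"{a}hler manifold of dimension $4n\geq 8$, negative scalar curvature and finite volume. Let $\mathcal{P}$ be a natural operator of finite type.

i) Every solution of $\mathcal{P}s=0$ defined on $M$ is parallel.

ii) If $\mathcal{P}s=0$ has a non-parallel solution on some open subset of $M$, then $(M,g)$ is locally symmetric.
\end{thm}

No growth or integrability condition is imposed on $s$. The assumption on the volume cannot be omitted, as the Killing vector fields of the non-symmetric homogeneous spaces of Alekseevsky \cite{alek} show.

The proof has three steps. First we reduce every natural equation of finite type to a Penrose equation (Proposition \ref{reduction}). Then we attach a positive superharmonic function to each solution of a Penrose equation (Propositions \ref{kato} and \ref{vanishing}). This proves i) and gives an exponential upper bound for solutions. Finally, we continue local solutions to the universal cover and study the action of the fundamental group on them (Propositions \ref{continuation} and \ref{superrigid}). The upper bound provides the equivariant map of finite energy needed in this last step.

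The first step is local.

\begin{prop}\label{reduction}
Let $\mathcal{P}$ be a natural operator of finite type and $s$ a non-parallel solution of $\mathcal{P}s=0$ on an open set. Let $j$ be the largest weight for which the component $s_{j}$ of $s$ is not identically zero, and put $t_{k}=(D^{+})^{k}s_{j}$. Then there is $k\geq 0$ such that
$$
t_{k}\not\equiv 0,\qquad D^{+}t_{k}=0,
$$
and the weight $m=j+k$ of $t_{k}$ is positive.
\end{prop}

\begin{proof}
The section $\nabla^{k}s$ has weight at most $j+k$. By induction on $k$, its component of weight $j+k$ is $t_{k}$.

Interchanging two adjacent derivatives changes $\nabla^{k}s$ by a term of the form $\nabla^{a}(R\cdot\nabla^{b}s)$, with $a+b=k-2$. As $R$ has weight zero, this term has weight at most $j+k-2$. Therefore $t_{k}$ is a section of $S^{k}T^{*}M\otimes V$.

In (\ref{P}), each term $A_{l}(\nabla^{l}s)$ has weight at most $j+q-1$. For $k\geq q$, apply $\nabla^{k-q}$ to the equation $\mathcal{P}s=0$ and take the component of weight $j+k$. Only the leading term contributes, and we obtain
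$$
\sigma_{k}(t_{k})=0 .
$$
By (\ref{finite}), $t_{k}=0$ for large $k$. Let $k$ be the last index for which $t_{k}\not\equiv 0$. Then $D^{+}t_{k}=0$. If $j+k=0$, then $s$ has weight zero and $\nabla s=D^{+}s=0$, contrary to the hypothesis.
\end{proof}

\begin{prop}\label{kato}
Let $t$ be a local section of a natural bundle of weight $m\geq 1$, with $D^{+}t=0$, and let $y=|t|^{2}$. For every quaternionic line $\ell$,
\begin{equation}\label{ineq}
\Delta_{\ell}y\geq 8my,\qquad y\,\Delta_{\ell}y\geq 8my^{2}+\Bigl(1+\frac{1}{m}\Bigr)|dy|^{2}_{\ell}.
\end{equation}
Consequently, for every $\varepsilon>0$, the function $u_{\varepsilon}=(y+\varepsilon)^{-1/m}$ satisfies
\begin{equation}\label{super}
\Delta u_{\varepsilon}\leq-8n\,\frac{y}{y+\varepsilon}\,u_{\varepsilon}.
\end{equation}
\end{prop}

\begin{proof}
By (\ref{B}), $B\nabla t=-(m+2)\nabla t$. Then (\ref{weitz}) gives $\sum_{a}\nabla^{2}_{X_{a},X_{a}}t=4mt$, and so
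\begin{equation}\label{lap}
\Delta_{\ell}y=8my+2|\nabla t|^{2}_{\ell}.
\end{equation}
This proves the first inequality in (\ref{ineq}).

By (\ref{casimir}), the map $(v_{1},v_{2},v_{3})\mapsto\sum\rho_{i}v_{i}$ has norm $\sqrt{m(m+2)}$. Hence, for every unit vector $X\in\ell$,
$$
(m+2)^{2}|\nabla_{X}t|^{2}=\Bigl|\sum_{i=1}^{3}\rho_{i}\nabla_{J_{i}X}t\Bigr|^{2}\leq m(m+2)\sum_{i=1}^{3}|\nabla_{J_{i}X}t|^{2}.
$$
It follows that $|\nabla t|^{2}_{\ell}\geq\frac{2m+2}{m}|\nabla_{X}t|^{2}$. Choosing $X$ so that $Xy=|dy|_{\ell}$, we get
$$
|dy|_{\ell}^{2}\leq 4y|\nabla_{X}t|^{2}\leq\frac{2m}{m+1}\,y\,|\nabla t|_{\ell}^{2}.
$$
With (\ref{lap}), this proves the second inequality in (\ref{ineq}).

Add $\varepsilon$ times the first inequality to the second, and sum over $n$ orthogonal lines. The result is
$$
(y+\varepsilon)\Delta y-\Bigl(1+\frac{1}{m}\Bigr)|dy|^{2}\geq 8mn\,y(y+\varepsilon).
$$
The left hand side equals $-m(y+\varepsilon)^{2+1/m}\Delta u_{\varepsilon}$, and (\ref{super}) follows.
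\end{proof}

\begin{prop}\label{vanishing}
Let $(M,g)$ be complete and $m\geq 1$.

i) Suppose that $M$ has finite volume. If a function $y$ on $M$ is locally of the form $|t|^{2}$, with $t$ of weight $m$ and $D^{+}t=0$, then $y=0$.

ii) There is a constant $a$, depending only on $n$, such that every global solution of $D^{+}t=0$ of weight $m$ satisfies
$$
|t|^{2}\leq e^{amr}\max_{r\leq 1}|t|^{2}.
$$
\end{prop}

\begin{proof}
For i), multiply (\ref{super}) by $\chi_{L}^{2}/u_{\varepsilon}$ and integrate by parts:
$$
8n\int_{M}\frac{\chi_{L}^{2}\,y}{y+\varepsilon}\leq\int_{M}\Bigl(2\chi_{L}\langle d\chi_{L},d\log u_{\varepsilon}\rangle-\chi_{L}^{2}|d\log u_{\varepsilon}|^{2}\Bigr)\leq\int_{M}|d\chi_{L}|^{2}.
$$
The last integral is at most $\mathrm{vol}(M)/L^{2}$. Letting $L\rightarrow\infty$ gives $y=0$.

For ii), the Laplacian comparison theorem provides $a>0$, depending only on $n$, such that $\Delta r\leq a$ on $\{r>1\}$ in the sense of distributions. Thus $e^{-ar}$ is subharmonic there. Put $\mu=\min_{r\leq 1}u_{\varepsilon}$. The function
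$$
u_{\varepsilon}-\mu\,(e^{-ar}-e^{-aL})
$$
is superharmonic on $\{1<r<L\}$ and non-negative on its boundary, so it is non-negative. Letting $L\rightarrow\infty$, we get $u_{\varepsilon}\geq\mu e^{-ar}$ on $M$. Now raise both sides to the power $-m$ and let $\varepsilon\rightarrow 0$.
\end{proof}

Part i) of Theorem \ref{mainthm} follows from Propositions \ref{reduction} and \ref{vanishing} i). For part ii) we pass to the universal cover $\widetilde{M}$.

\begin{prop}\label{continuation}
Let $V$ be a natural bundle of weight $m$. Every germ of a solution of $D^{+}t=0$ on $\widetilde{M}$ extends to a global solution, and the space of global solutions is finite-dimensional.
\end{prop}

\begin{proof}
Being Einstein, $g$ is real analytic in harmonic coordinates \cite{dk}. The parallel bundle $Q$, the natural bundles and their connections are then real analytic too.

Let $\sigma$ be the symbol of $D^{+}$, and choose $k$ such that $\sigma_{k}$ is injective. A solution satisfies $(\mathrm{Id}\otimes\sigma)\nabla^{k}t=0$. By the Ricci identities, $\nabla^{k}t-\mathrm{Sym}\,\nabla^{k}t$ is a linear function of $t,\dots,\nabla^{k-2}t$, with analytic coefficients. Using an equivariant left inverse of $\sigma_{k}$, we see that the same is true of $\nabla^{k}t$. Hence $(t,\nabla t,\dots,\nabla^{k-1}t)$ is parallel for an analytic connection $\mathcal{D}$, which does not depend on $t$. This proves that the space of solutions is finite-dimensional.

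We now use Nomizu's argument \cite{nom}. Extend a $\mathcal{D}$-parallel germ at $x$ to a normal ball centred at $x$, by parallel transport along the radii. The extension is analytic and is $\mathcal{D}$-parallel near $x$, so it is $\mathcal{D}$-parallel on the ball. The germ can therefore be continued along every path, and it extends to $\widetilde{M}$. The first component of the extension is analytic and satisfies $D^{+}t=0$ near $x$, hence everywhere.
\end{proof}

The next proposition is essentially due to Corlette \cite{cor}. We give the proof in order to show that it needs no bound on the curvature of $M$.

\begin{prop}\label{superrigid}
Let $(M,g)$ be complete, and let $N$ be either $\mathbb{R}$ or a symmetric space of non-compact type. Let $f:\widetilde{M}\rightarrow N$ be a harmonic map, equivariant for an isometric action of $\pi_{1}(M)$ on $N$, with $\int_{M}|df|^{2}<\infty$. Then $f$ is either constant or a totally geodesic homothetic immersion. In the second case $(M,g)$ is locally symmetric.
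\end{prop}

\begin{proof}
Put $\phi=df$ and $\beta=\nabla df$, so that $\beta$ is symmetric and trace-free. Let $\Pi$ be the orthogonal projection of $\Lambda^{2}TM$ onto the complement of $S^{2}E\oplus S^{2}H$. In a local orthonormal frame, with $\omega^{0}=g$ and $\omega^{a}=\omega_{a}$ for $a=1,2,3$, its components are
$$
\Pi_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}-\frac{1}{4}\sum_{a=0}^{3}\bigl(\omega^{a}_{ik}\omega^{a}_{jl}-\omega^{a}_{il}\omega^{a}_{jk}\bigr)-\frac{1}{2n}\sum_{a=1}^{3}\omega^{a}_{ij}\omega^{a}_{kl}.
$$
Below we sum over repeated frame indices. The vector field with components $Y_{i}=\Pi_{ijkl}\langle\phi_{k},\beta_{jl}\rangle$ is defined on $M$. Since $\Pi$ is parallel and skew-symmetric in $i,j$,
$$
\mathrm{div}\,Y=\Pi_{ijkl}\langle\beta_{ik},\beta_{jl}\rangle+\frac{1}{2}\Pi_{ijkl}\bigl\langle\phi_{k},R^{N}_{\phi_{i},\phi_{j}}\phi_{l}-\phi(R_{e_{i},e_{j}}e_{l})\bigr\rangle .
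$$
The curvature operator of $M$ is symmetric and takes values in $S^{2}E\oplus S^{2}H$, so it vanishes on the image of $\Pi$. Thus the term containing $R$ is zero. The term containing $R^{N}$ is non-positive, because $\Pi$ is positive semi-definite and the curvature operator of $N$ is non-positive.

Write $\beta=\beta'+\beta''$, where $\beta'=\frac{1}{4}\sum_{a=0}^{3}\beta(J_{a}\cdot,J_{a}\cdot)$. Then
$$
c:=\sum_{a=1}^{3}\langle\beta,\beta(J_{a}\cdot,J_{a}\cdot)\rangle=3|\beta'|^{2}-|\beta''|^{2}.
$$
The three parts of $\Pi$ contribute $-|\beta|^{2}$, $-\frac{1}{4}(c-|\beta|^{2})$ and $-\frac{c}{2n}$ to the first term of $\mathrm{div}\,Y$. Therefore
$$
\mathrm{div}\,Y\leq-\frac{3(n+1)}{2n}|\beta'|^{2}-\frac{n-1}{2n}|\beta''|^{2}\leq-\frac{1}{4}|\beta|^{2},
$$
where we used $n\geq 2$. Multiply by $\chi_{L}^{2}$ and integrate. Since $|Y|\leq C|\phi||\beta|$, the Cauchy--Schwarz inequality gives
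$$
\int_{M}\chi_{L}^{2}|\beta|^{2}\leq\frac{C'}{L^{2}}\int_{M}|\phi|^{2},
$$
with constants depending only on $n$. Hence $\beta=0$.

The pull-back of the metric of $N$ is now parallel. By irreducibility it is a constant multiple of $g$. If the constant is non-zero, $f$ is a totally geodesic homothetic immersion into a symmetric space, and so $\nabla R=0$.
\end{proof}

We also need Corlette's existence theorem \cite{cor}, which we recall. Let $M$ be a complete Riemannian manifold, and let $\pi_{1}(M)$ act isometrically on a symmetric space $N$ of non-compact type, with no fixed point at infinity. If there is an equivariant map $\widetilde{M}\rightarrow N$ of finite energy on $M$, then there is an equivariant harmonic map of finite energy.

\begin{proof}[Proof of Theorem \ref{mainthm} ii)]
By Propositions \ref{reduction} and \ref{continuation}, there is a natural bundle $U$ of weight $m\geq 1$ such that the solutions of $D^{+}t=0$ on $\widetilde{M}$ form a non-zero finite-dimensional space. The group $\pi_{1}(M)$ acts linearly on this space. Let $F$ be an irreducible invariant subspace, of dimension $d$.

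For $x\in\widetilde{M}$, define a Hermitian inner product on $F$ by
$$
h_{x}(t,t')=\int_{\widetilde{M}}e^{-b\,\mathrm{dist}(x,z)}\langle t(z),t'(z)\rangle\,dz .
$$
The integral converges for large $b$, by Proposition \ref{vanishing} ii) applied to $\widetilde{M}$ and by Bishop's volume bound. The map $x\mapsto h_{x}$ is equivariant, and the triangle inequality gives
$$
h_{x'}\leq e^{b\,\mathrm{dist}(x,x')}h_{x},\quad\forall x,x'\in\widetilde{M}.
$$
So $h$ is a Lipschitz map to the symmetric space of Hermitian inner products on $F$. Since $M$ has finite volume, $h$ has finite energy. The target is the product $\mathbb{R}\times N$, where the first coordinate is $\log\det h$ and $N=\mathrm{SL}(d,\mathbb{C})/\mathrm{SU}(d)$ is the space of inner products up to scale.

Consider the first factor. The closed $1$-form $d\log\det h$ is defined on $M$ and is square integrable. Its period along $\gamma\in\pi_{1}(M)$ is $-2\log|\det\gamma|_{F}|$. Subtract from it its orthogonal projection onto the $L^{2}$-closure of $dC_{c}^{\infty}(M)$. We obtain a closed and co-closed $L^{2}$ form with the same periods. This form is the differential of an equivariant harmonic function on $\widetilde{M}$, which is constant by Proposition \ref{superrigid}. Thus every element of $\pi_{1}(M)$ acts on $F$ with determinant of modulus one.

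Suppose that $(M,g)$ is not locally symmetric. We claim that $\pi_{1}(M)$ fixes a point of $N$. This is clear if $d=1$. If $d\geq 2$, there is no fixed point at infinity, since the stabilizer of such a point preserves a proper non-zero subspace of $F$. Hence there is an equivariant harmonic map $\widetilde{M}\rightarrow N$ of finite energy. It is constant by Proposition \ref{superrigid}, and the claim follows.

Combining the two factors, we find that $\pi_{1}(M)$ preserves an inner product on $F$. Let $\tau_{1},\dots,\tau_{d}$ be an orthonormal basis. The function
$$
y=|\tau_{1}|^{2}+\dots+|\tau_{d}|^{2}
$$
descends to $M$. Locally it is the squared norm of the solution $(\tau_{1},\dots,\tau_{d})$ of the Penrose equation on $U^{\oplus d}$. By Proposition \ref{vanishing} i), $y=0$. This contradicts $F\neq 0$.
\end{proof}

\section{Applications of our main result}\label{applications}

In this section $(M,g)$ satisfies the hypotheses of Theorem \ref{mainthm}.

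\subsection{The geodesic flow and the conformal-Killing equations}

\begin{cor}\label{geodesic}
Every Killing tensor on $M$ is parallel. If $(M,g)$ is not locally symmetric and $O\subset M$ is a connected open set, then every first integral of the geodesic flow on $TO$ which is polynomial in the velocity $v$ is a polynomial in $|v|^{2}$ with constant coefficients.
\end{cor}

\begin{proof}
The first statement is Theorem \ref{mainthm} i). For the second, the homogeneous parts of the integral are Killing tensors on $O$, and they are parallel by Theorem \ref{mainthm} ii). By analyticity, $O$ is not locally symmetric. By the Berger--Simons theorem \cite[Chapter 10]{besse}, its holonomy group is transitive on the unit sphere. So a parallel polynomial in $v$ is a polynomial in $|v|^{2}$.
\end{proof}

\begin{cor}\label{ckcor}
Every conformal-Killing tensor on $M$, of any rank and symmetry type, is parallel. If $(M,g)$ is not locally symmetric, the same is true on every open subset of $M$.
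\end{cor}

\begin{proof}
Apply Theorem \ref{mainthm} to equation (\ref{ck}).
\end{proof}

For negative scalar curvature, the results of \cite{ms} and \cite{dp} quoted in the introduction are special cases of the first statement.

\subsection{Criteria for local symmetry}

Let $Z$ be the twistor space of $M$ and $\mathcal{L}$ its contact line bundle.

\begin{cor}\label{criteria}
The following statements are equivalent:

i) $(M,g)$ is locally symmetric;

ii) for some $k\geq 1$, the bundle $\mathcal{L}^{k}$ has a non-zero holomorphic section in a connected neighbourhood of a fibre of $Z\rightarrow M$;

iii) for some $k\geq 1$, the component of weight $k$ of $\nabla^{k}R$ vanishes identically.
\end{cor}

\begin{proof}
Over an open set of $M$, holomorphic sections of $\mathcal{L}^{k}$ correspond to solutions of $D^{+}t=0$ on $S^{2k}H$. For $k=1$ they correspond to complex Killing vector fields \cite{sal}. A locally symmetric space has local Killing vector fields, so i) implies ii). By (\ref{ineq}), a non-zero solution of positive weight is not parallel. Hence ii) implies i), by Theorem \ref{mainthm} ii).

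Clearly i) implies iii). Conversely, iii) says that $(D^{+})^{k}R=0$. Let $m$ be the last index for which $t=(D^{+})^{m}R$ is not identically zero. Then $t$ has weight $m$ and $D^{+}t=0$. Proposition \ref{vanishing} i) forces $m=0$, that is, $\nabla R=0$.
\end{proof}

In particular, a construction of quaternionic-K\"{a}hler metrics whose output carries a local holomorphic section of some $\mathcal{L}^{k}$, $k\geq 1$, cannot produce a complete example of negative scalar curvature and finite volume which is not locally symmetric.

\section{The growth of solutions}\label{growth}

In this last section $(M,g)$ is complete, with $\mathrm{Ric}=-4(n+2)g$, and its volume may be infinite.

\begin{thm}\label{growththm}
Let $s$ be a non-parallel global solution of a natural equation of finite type, and let $j$ be the largest weight occurring in $s$. For every $p\in M$ there is $c>0$ such that, for all large $L$,
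$$
\max_{r\leq L}|s|\geq c\,e^{\max\{j,1\}L}.
$$
In particular, every solution with $|s|=o(e^{r})$ is parallel.
\end{thm}

The exponent is optimal for every $j\geq 1$. To see this, realize $\mathbb{H}H^{n}$ as the space of negative lines in $\mathbb{H}^{n,1}$. Then $H$ is the tautological bundle and $E$ is its orthogonal complement. The projection of a fixed negative unit vector $v$ onto $H$ is a section $t$ with $|t|=\cosh r$, where $r$ is the distance from $[v]$. Its derivative is an equivariant linear function of the projection of $v$ onto $E$, so it has weight zero. Thus $t^{j}$ solves the Penrose equation on $S^{j}H$, and $|t^{j}|=\cosh^{j}r$.

We prove Theorem \ref{growththm} in two steps. The first treats the Penrose equation.

\begin{prop}\label{circles}
If $t$ is a global solution of $D^{+}t=0$ of weight $m\geq 1$, then
$$
\max_{r\leq L}|t|\geq|t(p)|\cosh^{m}L,\quad\forall L>0 .
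$$
\end{prop}

\begin{proof}
We may assume that $t(p)\neq 0$. Put $\varphi=\frac{1}{m}\log|t|$. Where $t\neq 0$, the second inequality in (\ref{ineq}) reads
\begin{equation}\label{log}
\Delta_{\ell}\varphi\geq 4+2|d\varphi|^{2}_{\ell}.
\end{equation}
Fix $0<\kappa<1$, and let $x$ be a maximum point of $\varphi-\kappa\log\cosh r$ on $\{r\leq L\}$. Then $t(x)\neq 0$. We claim that $r_{0}:=r(x)$ equals $L$.

If $r_{0}=0$, then $\Delta_{\ell}\varphi\leq 4\kappa$ at $x$, contradicting (\ref{log}). Suppose that $0<r_{0}<L$. Let $\gamma$ be a minimizing unit speed geodesic from $p$ to $x$, and let $\ell$ be the quaternionic line generated by $\dot{\gamma}(r_{0})$. For small $\delta>0$, the function $r_{\delta}=\delta+\mathrm{dist}(\gamma(\delta),\cdot)$ is smooth near $x$, and $r_{\delta}\geq r$ with equality at $x$. Hence $\varphi-\kappa\log\cosh r_{\delta}$ has a local maximum at $x$.

Choose an admissible basis parallel along $\gamma$, and apply the index inequality on $[\delta,r_{0}]$ to the three vector fields
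$$
\frac{\sinh 2(\theta-\delta)}{\sinh 2(r_{0}-\delta)}\,J_{i}\dot{\gamma}(\theta).
$$
Summing and using the first relation in (\ref{lines}), we get $\Delta_{\ell}r_{\delta}\leq 6\coth 2(r_{0}-\delta)$ at $x$. Put $T=\tanh^{2}r_{0}$ and let $\delta\rightarrow 0$. The first and second derivative tests at $x$ give
$$
|d\varphi|_{\ell}^{2}=\kappa^{2}T,\qquad\Delta_{\ell}\varphi\leq\kappa\,(1-T+6\tanh r_{0}\coth 2r_{0})=\kappa\,(4+2T).
$$
With (\ref{log}), this yields $(1-\kappa)(4-2\kappa T)\leq 0$, which is false. The claim follows.

We conclude that $|t(x)|\geq|t(p)|\cosh^{\kappa m}L$. Now let $\kappa\rightarrow 1$.
\end{proof}

The second step bounds the section given by Proposition \ref{reduction} in terms of $s$. The usual elliptic estimates involve the full curvature tensor, so we argue directly.

\begin{prop}\label{interior}
Let $s$ be a non-parallel global solution of a natural equation of finite type, and let $j$, $k$ and $t_{k}$ be as in Proposition \ref{reduction}. There is a constant $C$, depending only on $n$, $j$ and $k$, such that
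$$
|t_{k}(x)|\leq C\sup_{B(x,2)}|s|,\quad\forall x\in M .
$$
\end{prop}

\begin{proof}
Let $\chi$ be the function $\chi_{1}$ centred at $x$. Write $\|\cdot\|$ for the $L^{2}$-norm on $B(x,2)$, and put $a_{i}=\|\chi^{i}t_{i}\|$, so that $a_{k+1}=0$.

Sum (\ref{weitz}) over $n$ orthogonal lines, for the section $t_{i}$ of weight $w=j+i$. Take the scalar product with $\chi^{2i+2}t_{i}$ and integrate by parts. By (\ref{B}),
\begin{multline*}
(w+2)\|\chi^{i+1}D^{-}t_{i}\|^{2}+4nw(w+2)\|\chi^{i+1}t_{i}\|^{2}\\
\leq w\|\chi^{i+1}D^{+}t_{i}\|^{2}+Ca_{i}\|\chi^{i+1}\nabla t_{i}\| .
\end{multline*}
Since $D^{+}t_{i}=t_{i+1}$, it follows that $\|\chi^{i+1}\nabla t_{i}\|\leq C(a_{i+1}+a_{i})$. For $i\geq 1$, a second integration by parts gives
$$
a_{i}^{2}=\int\chi^{2i}\langle\nabla t_{i-1},t_{i}\rangle\leq Ca_{i-1}\bigl(\|\chi^{i+1}\nabla t_{i}\|+a_{i}\bigr)\leq Ca_{i-1}(a_{i+1}+a_{i}).
$$
Starting from $a_{k+1}=0$, we obtain $a_{i}\leq Ca_{i-1}$ successively for $i=k,\dots,1$. Hence $a_{k}\leq Ca_{0}\leq C\|s\|$.

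By (\ref{ineq}), the function $|t_{k}|^{2}$ is subharmonic. By the mean value inequality of Li and Schoen \cite{lis}, its value at $x$ is at most a constant times its average on $B(x,1)$, where the constant depends only on the dimension and on a lower bound for the Ricci curvature. Finally, $\mathrm{vol}\,B(x,2)\leq C\,\mathrm{vol}\,B(x,1)$ by the Bishop--Gromov inequality. The estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growththm}]
The section $t_{k}$ has weight $m\geq\max\{j,1\}$. A change of the base point only changes the constant $c$, so we may assume that $t_{k}(p)\neq 0$. For $L>2$, Propositions \ref{circles} and \ref{interior} give
$$
|t_{k}(p)|\cosh^{m}(L-2)\leq\max_{r\leq L-2}|t_{k}|\leq C\max_{r\leq L}|s| ,
$$
which proves the theorem.
\end{proof}

\end{document}
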